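\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\done}{$\blacksquare$\medskip}
\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\def\H{\mathbb H}
\def\Re{{\rm Re\,}}
\def\bar{\overline}

\begin{document}

\title{Closed curves and symplectic \\ non-squeezing in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract. We give an elementary proof of the non-squeezing theorem of Sukhov and Tumanov for symplectomorphisms of a Hilbert ball with small anti-holomorphic part. One closed curve, found by the contraction principle in $L^2$, replaces the theory of pseudoholomorphic discs. The smallness constant is independent of the cylinder. The proof also covers every symplectic map whose differential stays within $1/16$ of a fixed unitary operator.
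\bigskip

\tableofcontents

\section{Introduction}

Gromov \cite{Gr} discovered that a ball in $\R^{2n}$ admits no symplectic embedding into a cylinder of smaller radius over a complex coordinate line. His proof compares two bounds for the area of a pseudoholomorphic curve, one coming from the ball and the other from the cylinder. Ekeland and Hofer \cite{EH} and Hofer and Zehnder \cite{HZ} later obtained the same result from critical points of the action functional on closed curves. Both methods rely on compactness.

Hamiltonian PDEs raise the same question in Hilbert space, where this compactness is lost. Kuksin \cite{Ku}, Bourgain \cite{Bou}, and Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT} proved non-squeezing for various equations by finite-dimensional approximation. Rigolli \cite{Ri} recovered Kuksin's theorem by the method of \cite{HZ}. Abbondandolo and Majer \cite{AM} constructed a capacity for convex sets and used it to treat smooth maps with convex image, assuming bounds on three derivatives. Sukhov and Tumanov developed pseudoholomorphic discs in Hilbert space. They proved non-squeezing when the anti-holomorphic part of the map is small in the $C^1$ norm \cite[Theorem 6.1]{ST1}, and also under regularity assumptions in Hilbert scales \cite{ST2}. Some hypothesis is necessary, since Abbondandolo \cite{Ab} recently constructed a smooth symplectomorphism of Hilbert space that squeezes a ball.

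The purpose of this paper is to prove \cite[Theorem 6.1]{ST1} by elementary means. The original proof uses H\"older estimates for vector-valued Cauchy integrals, a Riemann--Hilbert problem, the implicit function theorem, elliptic regularity, and Lelong's area inequality. Ours uses the Euler--Lagrange equation for a straight segment, Parseval's identity, and the contraction principle. We first show that the map is $C^1$-close to a unitary operator, up to translation. We then replace it by two homogeneous maps $F$ and $T$ that give every closed curve the same action. The map $F$ carries the information about the cylinder, and $T$ preserves the norm. Finally, we find a curve $\gamma$ such that $T\circ\gamma$ has only positive Fourier modes, while $F\circ\gamma$ has a single, prescribed, positive mode. Comparing the two actions gives the sharp inequality.

Several ideas are borrowed. The passage to homogeneous maps is due in this setting to Abbondandolo and Majer \cite{AM}, who use Moser's method; Lemma \ref{homog} is an explicit variant. The splitting into positive and negative modes comes from the linking argument of \cite{EH,HZ}, although we need no critical point. Lemma \ref{rigid} is a quantitative form of the fact that isometries of $C^1$ metrics gain a derivative, see Calabi and Hartman \cite{CH}.

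Sections 2 and 3 contain the tools, all with proofs. The main result, Theorem \ref{main}, is in Section 4. Its smallness constant depends only on the radius of the ball. The wording of \cite[Theorem 6.1]{ST1} allows the constant to depend on the cylinder as well, and the Appendix shows that this weaker statement takes only a few lines. We do not use or reprove the results of \cite{ST1} on pseudoholomorphic discs.

\section{Maps with small anti-holomorphic part}

In this section we show that the hypothesis of \cite{ST1} makes the differential almost constant and almost unitary.

\subsection{Notation and linear algebra}

Let $\H$ be a separable complex Hilbert space with Hermitian product $\langle\cdot,\cdot\rangle$, norm $|\cdot|$, and open unit ball $\B$. An orthonormal basis $e_1,e_2,\ldots$ defines the conjugation $v\mapsto\bar v$. Put
$$
(u,v)=\Re\langle u,v\rangle,\qquad \omega(u,v)=(iu,v).
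$$
Thus $\omega$ is the standard symplectic form. A {\it symplectomorphism} is a $C^1$ diffeomorphism $\Phi$ between open subsets of $\H$ with $\Phi^*\omega=\omega$.

Operators are bounded and real linear. We write $\|M\|$ for the operator norm and $M^t$ for the adjoint with respect to $(\cdot,\cdot)$. Every operator has the form $Mv=Pv+Q\bar v$ with $P$ and $Q$ complex linear. We put $\bar Pv=\bar{P\bar v}$. The following lemma is standard; compare \cite[Section 2]{ST1}.

\begin{lemma}
\label{linear}
Let $M$ be invertible and preserve $\omega$. Then $P$ is invertible. Put
$$
A=Q\bar P\,^{-1},\qquad Lv=A\bar v,\qquad g=(MM^t)^{-1}.
$$
Then
\begin{equation}
\label{cayley}
M=(I+L)P,\qquad g=(I-L)(I+L)^{-1}.
\end{equation}
If $\|A\|\le a<1$, then $\|M\|^2$ and $\|M^{-1}\|^2$ are at most $(1+a)/(1-a)$.
\end{lemma}

\pf The identity $M^tiM=i$ gives $gM=(M^t)^{-1}=-iMi$, that is, $gMv=Pv-Q\bar v$. Hence $2P=(I+g)M$, which is invertible because $g\ge0$. Since $LPv=Q\bar v$, we have $M=(I+L)P$ and $gM=(I-L)P$. This proves (\ref{cayley}). The bounds follow from $\|M^{-1}\|^2=\|g\|$ and $\|M\|^2=\|g^{-1}\|$. \done

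For a symplectomorphism $\Phi$ we use this notation with $M=d\Phi(x)$. Then $P$, $Q$, $A$, $L$, and $g$ are functions of $x$.

\subsection{Distance to a unitary operator}

\begin{lemma}
\label{rigid}
There is an absolute constant $C$ with the following property. Let $\Phi:\B\to G$ be a symplectomorphism such that $A$ is of class $C^1$, and let $\|A\|\le\varepsilon$ and $\|dA\|\le\varepsilon$ on $\B$, where $\varepsilon\le1/2$. Then there is a unitary operator $U$ such that $\|d\Phi-U\|\le C\varepsilon$ on $\B$.
\end{lemma}

\pf All implied constants are absolute. Put $\Psi=\Phi^{-1}$ and use $\Psi$ to regard $g$ as a $C^1$ function on $G$. Then $(gw,w)=|d\Psi\, w|^2$. By Lemma \ref{linear}, $M$ and $M^{-1}$ are $O(1)$, while $g-I$ and $dg$ are $O(\varepsilon)$.

Fix $x,y\in\B$ and put $c(t)=\Phi(x+t(y-x))$ for $0\le t\le1$. Note that $c'=O(1)$. A segment minimizes $\int_0^1|p'|^2dt$ among $C^1$ paths $p$ with the same endpoints. Hence $c$ minimizes
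$$
\int_0^1|(\Psi\circ c)'|^2dt=\int_0^1(g(c)c',c')\,dt
$$
among $C^1$ paths in $G$ with the same endpoints. If $\eta$ is a $C^1$ path in $\H$ vanishing at $0$ and $1$, then $c+s\eta$ lies in $G$ for small $|s|$. Differentiating at $s=0$ gives
$$
\int_0^1\big[(g(c)c',\eta')+(b,\eta)\big]\,dt=0,
$$
where the continuous path $b=O(\varepsilon)$ is defined by $(b,w)=\frac12(dg(c)[w]\,c',c')$. By the du Bois-Reymond lemma, $g(c)c'-\int_0^tb$ is constant. Since $g=I+O(\varepsilon)$, it follows that $c'(t)=c'(0)+O(\varepsilon)$. Integration yields
$$
\Phi(y)-\Phi(x)=M(x)(y-x)+O(\varepsilon).
$$
Subtracting the same formula for $-y$, we get
$$
\Phi(y)-\Phi(-y)=2M(x)y+O(\varepsilon),\qquad x,y\in\B.
$$
The left side does not depend on $x$. Therefore $M(x)=M(0)+O(\varepsilon)$.

At the origin, $M^tgM=I$ gives $M^tM=I+O(\varepsilon)$, and (\ref{cayley}) gives $P=M+O(\varepsilon)$. Hence $P^tP=I+O(\varepsilon)$. Since $P$ is complex linear and invertible, $U=P(P^tP)^{-1/2}$ is unitary. Finally, $\|P-U\|=\|(P^tP)^{1/2}-I\|=O(\varepsilon)$. \done

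\section{Homogeneous maps and closed curves}

Let $\lambda$ be the 1-form $\lambda_x(v)=(ix,v)$ on $\H$, so that $d\lambda=2\omega$.

\subsection{Homogeneous extension}

The radial extension of a symplectic map from the unit sphere need not preserve $\lambda$. The next lemma shows that the same defect is produced by a norm-preserving map.

\begin{lemma}
\label{homog}
Let $r>1$ and $\delta\le1/2$. Let $\Phi:r\B\to\H$ be a $C^1$ map with $\Phi^*\omega=\omega$ such that $|\Phi(x)-x|\le2\delta$ and $\|d\Phi(x)-I\|\le\delta$ for $|x|\le1$. Put
$$
F(\rho\xi)=\rho\,\Phi(\xi),\qquad \rho\ge0,\ |\xi|=1.
$$
Then there is a map $T:\H\to\H$, of class $C^1$ off the origin, such that
\begin{itemize}
\item[(a)] $|T(x)|=|x|$ for all $x$;
\item[(b)] $F^*\lambda=T^*\lambda$ on $\H\setminus\{0\}$;
\item[(c)] $F-I$ and $T-I$ are Lipschitz with constants $3\delta$ and $12\delta$.
\end{itemize}
\end{lemma}

\pf The continuous form $\beta=\Phi^*\lambda-\lambda$ has integral zero over the boundary of every triangle in $r\B$. This is Stokes' formula, which extends to $C^1$ maps by mollifying in the plane of the triangle. Hence $\beta=dS$ for a real $C^1$ function $S$ with $S(0)=0$. Define
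$$
T(\rho\xi)=\rho\, e^{iS(\xi)}\xi,\qquad \rho\ge0,\ |\xi|=1.
$$
Then (a) is clear. Along a path $\rho(t)\xi(t)$ with $\rho>0$ and $|\xi|=1$ we have
$$
(iF,F')=\rho^2\big(i\Phi(\xi),d\Phi(\xi)\xi'\big)=\rho^2\big[(i\xi,\xi')+dS(\xi)\xi'\big]=(iT,T'),
$$
which is (b).

To prove (c), put $\varphi(x)=\Phi(x)-x$ and $\psi(x)=(e^{iS(x)}-1)x$. We have
$$
\beta_x(v)=(i\varphi(x),d\Phi(x)v)+(ix,d\varphi(x)v).
$$
Thus on the closed unit ball $\|dS\|\le2\delta(1+\delta)+\delta\le4\delta$, and so $|S|\le4\delta$, $|\psi|\le4\delta$, and $\|d\psi\|\le8\delta$. The maps $F-I$ and $T-I$ have the form $\rho\xi\mapsto\rho\chi(\xi)$, with $\chi=\varphi$ and $\chi=\psi$ respectively. Such a map is continuous at the origin, and its differential elsewhere is
$$
v\mapsto(\xi,v)\chi(\xi)+d\chi(\xi)\big[v-(\xi,v)\xi\big].
$$
This operator has norm at most $|\chi(\xi)|+\|d\chi(\xi)\|$, which gives (c). \done

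\subsection{Construction of a closed curve}

Let $L^2=L^2(\R/2\pi\Z,\H)$, with the measure $d\theta/2\pi$ and norm $\|\cdot\|_2$. We expand $f\in L^2$ as $f=\sum_{k\in\Z}f_ke^{ik\theta}$ with $f_k\in\H$. If $\sum k^2|f_k|^2<\infty$, then $f$ is absolutely continuous with $f'\in L^2$, and Parseval's identity expresses its action as
\begin{equation}
\label{action}
\frac1{2\pi}\int_0^{2\pi}(if,f')\,d\theta=\sum_{k\in\Z}k|f_k|^2.
\end{equation}

\begin{lemma}
\label{loop}
Let $F,T:\H\to\H$ vanish at the origin, and let them be of class $C^1$ and satisfy $F^*\lambda=T^*\lambda$ off the origin. Suppose that the Lipschitz constants of $F-I$ and $T-I$ have sum $q<1$. Then there is $\gamma\in L^2$ such that
$$
(F\circ\gamma)_1=e_1\qquad\mbox{and}\qquad\|T\circ\gamma\|_2\le1.
$$
\end{lemma}

\pf Let $\Pi$ be the orthogonal projection of $L^2$ onto the modes $k\ge1$, and let $\gamma^0(\theta)=e^{i\theta}e_1$. The map
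$$
N(\gamma)=\Pi(F\circ\gamma-\gamma)+(I-\Pi)(T\circ\gamma-\gamma)
$$
is $q$-Lipschitz on $L^2$. By the contraction principle, the equation $\gamma=\gamma^0-N(\gamma)$ has a solution. For $f=F\circ\gamma$ and $h=T\circ\gamma$ this equation reads $\Pi f+(I-\Pi)h=\gamma^0$, that is,
\begin{equation}
\label{modes}
f_1=e_1,\qquad f_k=0\ \ (k\ge2),\qquad h_k=0\ \ (k\le0).
\end{equation}

Since $N$ commutes with shifts of $\theta$, we have
$$
(1-q)\|\gamma(\cdot+s)-\gamma\|_2\le\|\gamma^0(\cdot+s)-\gamma^0\|_2\le|s|.
$$
Dividing by $|s|$ and letting $s\to0$, we get $\sum k^2|\gamma_k|^2<\infty$ from Parseval's identity and Fatou's lemma. The same argument applies to $f$ and $h$, because $F$ and $T$ are Lipschitz. So all three curves are absolutely continuous.

We have $(if,f')=(ih,h')$ almost everywhere. Indeed, where $\gamma\ne0$ this follows from $F^*\lambda=T^*\lambda$ by the chain rule, and where $\gamma=0$ both sides vanish. Now (\ref{action}) and (\ref{modes}) give
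$$
\|h\|_2^2=\sum_{k\ge1}|h_k|^2\le\sum_{k\in\Z}k|h_k|^2=\sum_{k\in\Z}k|f_k|^2\le|f_1|^2=1.
$$
\done

\section{Non-squeezing for symplectomorphisms}

Put $z(x)=\langle x,e_1\rangle$ and let $\Sigma_R=\{x\in\H:|z(x)|<R\}$. We can now state the main result.

\begin{thm}
\label{main}
(Non-squeezing theorem.) There is an absolute constant $c_0>0$ with the following property. Let $r,R>0$ and let $\Phi:r\B\to G$ be a symplectomorphism onto a domain $G\subset\Sigma_R$. Suppose that $A=Q\bar P\,^{-1}$ is of class $C^1$ and
$$
\|A\|\le c_0,\qquad r\|dA\|\le c_0\qquad\mbox{on } r\B.
$$
Then $r\le R$.
\end{thm}

In particular, $r\le R$ whenever
$$
\|Q\bar P\,^{-1}\|_{C^1(r\B)}\le\varepsilon_0:=c_0/\max(1,r).
$$
This is \cite[Theorem 6.1]{ST1}, with $\varepsilon_0$ independent of $R$ and $G$.

We deduce the theorem from a statement that involves only first derivatives.

\begin{prop}
\label{near}
Let $\Phi:r\B\to\Sigma_R$ be a $C^1$ map with $\Phi^*\omega=\omega$. Suppose that $\|d\Phi-U\|\le1/16$ on $r\B$ for some unitary operator $U$. Then $r\le R$.
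\end{prop}

In \cite{ST1} short-time Hamiltonian flows are treated through their $C^2$-closeness to the identity. By Proposition \ref{near}, closeness in $C^1$ is enough.
\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
Replacing $\Phi(x)$ by $r^{-1}\Phi(rx)$ and $R$ by $R/r$, we may assume that $r=1$. Take $c_0=\min(1/2,1/(16C))$, with $C$ from Lemma \ref{rigid}. That lemma then gives the hypothesis of Proposition \ref{near}. \done

\noindent{\bf Proof of Proposition \ref{near}.}
Put $\delta=1/16$ and suppose that $R<r$. Replacing $\Phi$ by $\Phi\circ U^{-1}$ and rescaling, we may assume that $U=I$ and $R<1<r$. Translations orthogonal to $e_1$ preserve $\Sigma_R$, so we may also assume that $\Phi(0)=\mu\xi$, where $\mu\ge0$ and $\xi$ is a unit complex multiple of $e_1$. The map $\Phi-I$ is $\delta$-Lipschitz, hence
$$
1>|z(\Phi(\xi))|\ge\mu+1-\delta.
$$
Thus $\mu<\delta$, and $|\Phi(x)-x|\le2\delta$ for $|x|\le1$.

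Let $F$ and $T$ be the maps of Lemma \ref{homog}. Since $\Phi$ takes the unit sphere into $\Sigma_R$,
$$
|z(F(x))|\le R|x|=R|T(x)|,\qquad x\in\H.
$$
Since $3\delta+12\delta<1$, Lemma \ref{loop} applies. For the resulting curve $\gamma$ we obtain
$$
1=\left|\frac1{2\pi}\int_0^{2\pi}z\big(F(\gamma(\theta))\big)e^{-i\theta}\,d\theta\right|\le R\,\|T\circ\gamma\|_2\le R<1,
$$
a contradiction. \done

\section{Appendix: A constant depending on the cylinder}

The following estimate is not sharp, but it needs no derivative of $A$. Its proof is the classical path-lifting argument for quasi-isometries, see John \cite{Jo}.

\begin{prop}
\label{soft}
Let $\Phi:r\B\to G\subset\Sigma_R$ be a symplectomorphism with $\|A\|\le a<1$ on $r\B$. Then $R^2\ge r^2(1-a)/(1+a)$.
\end{prop}

\pf Put $\kappa=\sqrt{(1+a)/(1-a)}$. By Lemma \ref{linear}, $\|d\Phi^{-1}\|\le\kappa$ on $G$. Let $|v|<r/\kappa$ and $p(t)=\Phi(0)+tv$. Let $t_0$ be the supremum of all $t\in[0,1]$ with $p([0,t])\subset G$. The path $\Phi^{-1}\circ p$ starts at $0$ and is $\kappa|v|$-Lipschitz on $[0,t_0)$, so it has a limit $x\in r\B$ as $t\to t_0$. Then $p(t_0)=\Phi(x)\in G$, and $t_0=1$ because $G$ is open. Thus $G$ contains a ball of radius $r/\kappa$, and $R\ge r/\kappa$. \done

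Suppose that $\varepsilon_0$ may be chosen after both $r$ and $R$. If $r\le R$, there is nothing to prove. If $r>R$, then by Proposition \ref{soft} no $\Phi$ satisfies the hypothesis with $\varepsilon_0<(r^2-R^2)/(r^2+R^2)$. This already proves \cite[Theorem 6.1]{ST1} as it is worded. However, this constant tends to zero as $R\to r$, whereas the constant in Theorem \ref{main} does not.

\end{document}
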